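\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OPST}{\textsf{OPST}}
\newcommand{\Lcode}{\textsf{LastCode}}
\newcommand{\Pcode}{\textsf{PrefCode}}
\newcommand{\Depth}{\textsf{Depth}}
\newcommand{\Witness}{\textsf{Witness}}
\newcommand{\Slink}{\textsf{SufLink}}
\newcommand{\Side}{\textsf{Side}}
\newcommand{\Next}{\textsf{Next}}
\newcommand{\Freq}{\textsf{Freq}}
\newcommand{\nil}{\textsf{nil}}
\newcommand{\dol}{\texttt{\$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Order-Preserving Suffix Trees Without Rescanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
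\maketitle

\begin{abstract}
The order-preserving suffix tree (OPST) indexes the fragments of a time series by the relative order of their values. Li, Zuba, Loukides, Pissis, and Matsangidou proved that it can be built deterministically in $\cO(n\log\sigma)$ time and $\cO(n)$ space, where $n$ is the length of the series and $\sigma$ is the alphabet size. Their proof rests on the Cole--Hariharan algorithm for suffix trees with missing suffix links and on a range predecessor structure. We give an elementary, self-contained proof that uses neither. We name each node of the uncompacted trie by its first occurrence, which makes every suffix link available in constant time. Only $n-1$ edges then have to be stored, and one short loop finds them. Once these edges are suitably grouped, the depths in each group are consecutive, so plain arrays can hold them. We also give short proofs of the linear-time results of Li et al.\ on mining maximal and closed frequent patterns.
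\end{abstract}

\section{Introduction}

Two parts of a time series show the same trend when their values are in the same relative order. Such parts are called \emph{order-preserving} (OP). The \emph{OP suffix tree} of Crochemore et al.~\cite{opindex} gathers all trends of a series in one index of linear size. Li et al.~\cite{source} showed how to construct this index in $\cO(n\log\sigma)$ deterministic time and $\cO(n)$ space, and how to read off the maximal and the closed frequent trends in $\cO(n)$ further time.

Classical suffix tree algorithms~\cite{mccreight,ukkonen} find the suffix link of a new node by \emph{rescanning}: they follow the link of its parent and walk down from there. Their analysis needs the link of a branching node to be branching. For OP matching this is false.

\begin{example}\label{ex:intro}
Take $w=0~1~2~2~1~3~3~0$, the running example of~\cite{source} with letters replaced by ranks. The fragments $1~2~2$ and $1~3~3$ are OP, but $1~2~2~1$ and $1~3~3~0$ are not, so the node of $1~2~2$ branches. Deleting the first letters leaves $2~2~1$ and $3~3~0$, which are OP, and the node of $2~2$ does not branch.
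\end{example}

Li et al.\ overcome this by invoking the algorithm of Cole and Hariharan~\cite{ch}, which inserts extra nodes by back-propagation to keep rescanning cheap. A complete account of that proof includes McCreight's algorithm, the back-propagation rule, bounds on the number of extra nodes and on the total rescanning, a range predecessor structure~\cite{wavelet}, and a degree bound that replaces hashing.

\paragraph{Contributions.}
\begin{enumerate}
\item We prove the construction theorem of~\cite{source} with the same bounds and the same output, including suffix links and sorted edge labels (Theorem~\ref{thm:main}). Our algorithm never rescans, so it does not matter whether a suffix link leads to a branching node. Each iteration of its inner loop stores one of $n-1$ edges, which bounds the number of steps. The only tools taken for granted are AVL trees and radix sort.

The naming of nodes comes from indexes for exact matching~\cite{vector,spine}, and the order of the updates is Ukkonen's~\cite{ukkonen}. What we add is the observation that this naming removes the problem of missing links, and a labeling of the edges that makes their storage deterministic (Lemmas~\ref{lem:interval} and~\ref{lem:dict}).

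\item We reprove the two mining theorems of~\cite{source} (Theorems~\ref{thm:max} and~\ref{thm:closed}). For closed patterns, one comparison per suffix link replaces the lowest common ancestor queries used there.
\end{enumerate}

\section{Preliminaries}

The input is a string $w=w[0\dd n-1]$, $n\ge1$, over a totally ordered alphabet of size $\sigma$. We use a RAM with $\Theta(\log n)$-bit words and constant-time letter comparisons, and read $\log\sigma$ as $1$ if $\sigma=1$. With an AVL tree we replace each letter by its rank among the distinct letters of $w$, in $\cO(n\log\sigma)$ time. So we may assume that the letters are integers in $[0,\sigma)$ and that $\sigma\le n$. We set $w[n]=\dol$, a delimiter that is not a number.

For strings of numbers, $x\approx y$ means that $|x|=|y|$ and that $x[i]\le x[j]\iff y[i]\le y[j]$ for all $i,j$. We put $x\dol\approx y\dol$ when $x\approx y$; a string with $\dol$ is never equivalent to one without it. The equivalence $\approx$ is \emph{hereditary}: it is preserved when the first symbol, or the last symbol, is deleted from both strings.

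For a string $x$ of numbers and a number $a$, let $\Lcode(xa)=(p,s)$. Here $p$ is the last position in $x$ of the largest letter that is at most $a$, and $s$ is the last position of the smallest letter that is at least $a$. A position that does not exist is written $\perp$. The sequence of these codes over all nonempty prefixes of $x$ is $\Pcode(x)$. The following test is standard~\cite{kim,kubica}.

\begin{lemma}\label{lem:test}
Let $x\approx y$ be strings of numbers, let $a,b$ be numbers, and let $(p,s)=\Lcode(xa)$. If $p=s\neq{\perp}$, then $xa\approx yb$ exactly when $b=y[p]$. Otherwise, $xa\approx yb$ exactly when $y[p]<b<y[s]$, where an inequality involving $\perp$ is omitted.
\end{lemma}
\begin{proof}
We have $xa\approx yb$ if and only if $b$ compares with each $y[t]$ as $a$ does with $x[t]$. In the first case $a=x[p]$, and the claim follows from $x\approx y$. In the second case $a$ does not occur in $x$, and taking $t=p,s$ shows that the inequalities are necessary. Suppose that they hold. Each $t$ satisfies $x[t]\le x[p]<a$ or $a<x[s]\le x[t]$, and hence $y[t]\le y[p]<b$ or $b<y[s]\le y[t]$, respectively.
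\end{proof}

The test is passed whenever $\Lcode(yb)=\Lcode(xa)$. By induction on the length, $\Pcode(x)=\Pcode(y)$ therefore implies $x\approx y$. The converse holds because the codes are defined by comparisons. We may thus identify a $\Pcode$, also called an \emph{OP pattern}, with a class of $\approx$.

\section{The OP Suffix Tree}

Let $T$ be the uncompacted trie of the sequences $\Pcode(w[i\dd n-1])\dol$ for $0\le i<n$, and call the end of the $i$th sequence \emph{leaf} $i$. The nodes of $T$ are the classes of the fragments of $w[0\dd n]$, except for the lone $\dol$. The fragments in a class are its \emph{occurrences}, and their length is its \emph{depth}. Deleting the last symbol of an occurrence of a non-root node $v$ gives the parent of $v$. Deleting the first symbol gives the \emph{suffix link} $\Slink(v)$; we use it only when $v$ is not a leaf. Both are well defined by heredity.

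As in~\cite{source}, the \emph{explicit} nodes are the root, the leaves, the \emph{branching} nodes (those with two or more children), and the suffix links of the branching nodes. Dissolving all other nodes of $T$ gives $\OPST(w)$. An explicit node $v$ records its depth $\Depth(v)$, the start $\Witness(v)$ of one occurrence and, if it branches, a pointer to $\Slink(v)$. An edge $(u,v)$ has the label $\Lcode(w[i\dd i+d])$, where $i=\Witness(v)$ and $d=\Depth(u)$; the label is $\dol$ if $i+d=n$. The edges out of a node are sorted lexicographically by label, with $\dol<{\perp}<0$.

\section{The OPST Construction Algorithm}

The trie $T$ can have $\Theta(n^2)$ nodes. We describe it in $\cO(n)$ words, compute this description from left to right, and then extract the explicit nodes.

\paragraph{Preprocessing.} We will request the codes of fragments in the order of their right ends. A simple sweep therefore suffices to compute them.

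\begin{lemma}\label{lem:sweep}
Any $\cO(n)$ queries $\Lcode(w[i\dd j])$, arriving with $j<n$ nondecreasing, can be answered online in $\cO(n\log\sigma)$ total time and $\cO(\sigma)$ space.
\end{lemma}
\begin{proof}
Keep a fixed balanced binary tree with leaves $0,\ldots,\sigma-1$. Leaf $c$ holds the last position of $c$ in $w[0\dd j-1]$, or $-1$ if there is none. An inner node holds the maximum below it. Increasing $j$ by one updates one root-to-leaf path.

A letter occurs in $w[i\dd j-1]$ exactly when its value is at least $i$. To find $p$, cover the leaves $0,\ldots,w[j]$ by $\cO(\log\sigma)$ subtrees and take the rightmost one with value at least $i$. If there is none, then $p={\perp}$. Otherwise descend to its rightmost leaf with value at least $i$; that value is $i+p$. Finding $s$ is symmetric.
\end{proof}

\paragraph{Combinatorial Results.} For $0\le d\le e\le n+1$, write $W(e,d)=w[e-d\dd e-1]$, and call $e$ the \emph{end} of this fragment. The \emph{name} of a node of $T$ is the pair $(e,d)$, where $d$ is its depth and $e$ is the smallest end of any of its occurrences. We identify nodes with their names. The root is $(0,0)$, and leaf $i$ is $(n+1,n+1-i)$.

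For $1\le e\le n$, let $L[e]$ be the largest $d$ such that $W(e,d)\approx W(e',d)$ for some $e'<e$. Let $P[e]$ be the smallest such $e'$ for $d=L[e]$. These two arrays determine all suffix links.

\begin{lemma}\label{lem:names}
\begin{enumerate}
\item[(a)] For $1\le e\le n$ and $0\le d\le e$, the pair $(e,d)$ is a name if and only if $d>L[e]$. In that case its suffix link is $(P[e],d-1)$ if $d-1=L[e]$, and $(e,d-1)$ otherwise.
\item[(b)] Every non-leaf node $(e,d)$ has a child named $(e+1,d+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By heredity and the choice of $L[e]$, the class of $W(e,d)$ has an occurrence with end below $e$ exactly when $d\le L[e]$. The suffix link is the class of $W(e,d-1)$. If $d-1>L[e]$, we have just seen that its name is $(e,d-1)$. If $d-1=L[e]$, its name is $(P[e],d-1)$ by definition.

(b) An earlier occurrence of the class of $W(e+1,d+1)$ would, with its last symbol deleted, be an earlier occurrence of $(e,d)$.
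\end{proof}

Call the edges $(e,d)\to(e+1,d+1)$ \emph{main edges}, and all other edges of $T$ \emph{side edges}. Exactly one main edge leaves each non-leaf node, so the main edges split $T$ into $n$ disjoint paths, each ending at a leaf. Since $e-d$ is constant along a main edge, \emph{path} $i$, the one ending at leaf $i$, consists of all nodes with $e-d=i$. Path $0$ begins at the root, and every other path begins at the target of a side edge. Hence \emph{there are exactly $n-1$ side edges, and their sources are exactly the branching nodes}. None leaves the root, which has only one child.

Main edges need no storage. We label a side edge using the letter values in the first occurrence of its source. For a fragment $y$ of $w[0\dd n-1]$, let
\[
K(y)=\{\dol,-1\}\cup\{c,\ c+\tfrac12 : c\text{ is a letter of }y\}.
\]
If $x\approx y$ and $a$ is a number or $\dol$, then exactly one $z\in K(y)$ satisfies $xa\approx yz$. For $a=\dol$ it is $z=\dol$. Otherwise, with $(p,s)=\Lcode(xa)$, Lemma~\ref{lem:test} shows that we can take
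\begin{equation}\label{eq:key}
z=\begin{cases}
-1&\text{if }p={\perp},\\
y[p]&\text{if }p=s\neq{\perp},\\
y[p]+\frac12&\text{otherwise.}
\end{cases}
\end{equation}
For uniqueness, note that the larger of two numbers in $K(y)$ is $c$ or $c+\frac12$ for a letter $c$ of $y$, and the two numbers compare differently with $c$.

Thus each child of $(e,d)$ is the class of $W(e,d)z$ for a unique $z\in K(W(e,d))$, which we call the \emph{key} of the edge to that child. There are at most $2\sigma+2$ different keys overall. The reason for choosing these keys is the next lemma.

\begin{lemma}\label{lem:interval}
Fix $e\in[1,n]$ and a key $z$. The set $D(e,z)$ of all $d$ such that a side edge with key $z$ leaves a node $(e,d)$ is an interval of integers, possibly empty.
\end{lemma}
\begin{proof}
An integer $d\in[1,e]$ lies in $D(e,z)$ if and only if:
\begin{enumerate}
\item $d>L[e]$, so that $(e,d)$ is a name;
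\item $z\in K(W(e,d))$;
\item $W(e,d)z\not\approx W(e,d)w[e]$, so that $z$ is not the key of the main edge; and
\item $W(e,d)z$ is equivalent to some fragment of $w[0\dd n]$.
\end{enumerate}
Conditions 1 and 2 stay true when $d$ increases. By heredity, condition 3 stays true when $d$ increases, and condition 4 stays true when $d$ decreases. So $D(e,z)$ is an intersection of four intervals.
\end{proof}

We record a side edge $(e,d)\to(e',d+1)$ with key $z$ as a dictionary entry $\Side[e,z,d]=e'$. An absent entry reads as $\nil$.

\begin{lemma}\label{lem:dict}
Inserting the side edges into $\Side$ in any order, interleaved with $\cO(n)$ lookups, takes $\cO(n\log\sigma)$ deterministic time and $\cO(n)$ space.
\end{lemma}
\begin{proof}
For each $e$, keep an AVL tree of the keys $z$ inserted so far; it has $\cO(\sigma)$ elements. Each element points to its own array, whose size $m$ is initially $1$. The pair $(d,e')$ is kept in cell $d\bmod m$. A lookup searches the AVL tree, reads one cell, and checks the depth stored there.

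While a pair being inserted collides with an old one, we double $m$ and move the old pairs. They stay in different cells, since integers that differ modulo $m$ differ modulo $2m$. A collision between depths $d\ne d'$ implies $m\le|d-d'|<|D(e,z)|$, by Lemma~\ref{lem:interval}. Hence $m<2|D(e,z)|$ at all times, and all doublings of this array together take $\cO(|D(e,z)|)$ time and space. Finally, $\sum_{e,z}|D(e,z)|=n-1$.
\end{proof}

\paragraph{The Algorithm.} Let $(e,d)$ be the name of the class of $W(j,d)$, where $e<j\le n$. The function $\Next(e,d,j)$ tries to extend this node by $w[j]$:
\begin{itemize}
\item If $W(j,d)w[j]\approx W(e,d)w[e]$, it returns $e+1$.
\item Otherwise it returns $\Side[e,z,d]$, where $z\in K(W(e,d))$ satisfies $W(j,d)w[j]\approx W(e,d)z$.
\end{itemize}
For $j=n$ the test fails and $z=\dol$. For $j<n$, both the outcome of the test and $z$ follow in constant time from $\Lcode(w[j-d\dd j])$, by Lemma~\ref{lem:test} and~\eqref{eq:key}. A call thus needs at most one query to Lemma~\ref{lem:sweep} and one lookup.

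\begin{algorithm}[ht]
\caption{Computing $P$, $L$, and the side edges}\label{alg:main}
\begin{algorithmic}[1]
\State $(P[1],L[1])\gets(0,0)$
\For{$j=1,\ldots,n$}
  \State $(e,d)\gets(P[j],L[j])$
  \While{$d>0$ \textbf{and} $\Next(e,d,j)=\nil$}
    \State $\Side[e,z,d]\gets j+1$\label{line:insert} \Comment{$z$ is the key just looked up}
    \State $d\gets d-1$; \textbf{if} $d=L[e]$ \textbf{then} $e\gets P[e]$\label{line:link} \Comment{suffix link}
  \EndWhile
  \State \textbf{if} $j<n$ \textbf{then} $(P[j+1],L[j+1])\gets(\Next(e,d,j),\,d+1)$\label{line:next}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:main} computes $P$, $L$, and all side edges in $\cO(n\log\sigma)$ time and $\cO(n)$ space.
\end{lemma}
\begin{proof}
In round $j$, call a node \emph{old} if it has an occurrence with end at most $j$. We claim that when round $j$ begins, $P$ and $L$ are correct up to index $j$, and $\Side$ holds exactly the side edges into old nodes. For $j=1$ this is true, as the only old nodes are $(0,0)$ and $(1,1)$, and a main edge joins them.

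Assume the claim for $j$. By Lemma~\ref{lem:names}(a), Line~\ref{line:link} follows a suffix link. So at every call of $\Next$, the pair $(e,d)$ names the class of $W(j,d)$, and $e<j$ because $d\le L[j]$. Let $v_d$ be the class of $W(j+1,d+1)$, a child of $(e,d)$. There are two cases.
\begin{itemize}
\item If $v_d$ is old, the edge into it is main or already stored. Then $\Next$ returns the first component of the name of $v_d$.
\item Otherwise $v_d$ is named $(j+1,d+1)$. The edge into it is a side edge, as $e<j$. It is not yet stored, since earlier insertions of this round had larger $d$. So $\Next$ returns $\nil$, and Line~\ref{line:insert} stores this edge.
\end{itemize}
If $j<n$, then $v_0=(1,1)$ is old, and the loop stops at the largest $d\le L[j]$ for which $v_d$ is old. By heredity, $v_{d'}$ is then old for every $d'<d$. If $j=n$, no $v_d$ is old, and the loop handles all $d\in[1,L[n]]$. In either case, for $L[j]<d'\le j$, Lemma~\ref{lem:names} shows that $v_{d'}$ is named $(j+1,d'+1)$ and is entered by the main edge from $(j,d')$.

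Hence the round stores exactly the side edges into nodes named $(j+1,\cdot)$. Moreover, for $j<n$ the loop stops at the deepest old node among $v_0,\ldots,v_j$, so Line~\ref{line:next} is correct. This proves the claim, and after round $n$ all side edges are stored.

Every iteration of the \textbf{while} loop stores a different side edge, so there are $n-1$ iterations in total. There are thus $\cO(n)$ calls of $\Next$, with $j$ nondecreasing. Lemmas~\ref{lem:sweep} and~\ref{lem:dict} give the bounds.
\end{proof}

\begin{example}[cont'd from Example~\ref{ex:intro}]\label{ex:run}
Here $L[1\dd8]=(0,1,2,1,1,2,3,3)$ and $P[1\dd8]=(0,1,2,1,1,2,4,5)$. Round $7$ starts at $(4,3)$, the class of $1~2~2\approx1~3~3$, and reads $w[7]=0$. No edge fits, so it sets $\Side[4,-1,3]=8$. The suffix link is the non-branching node $(4,2)$, whose main edge fits because $2~2~1\approx3~3~0$. So $(P[8],L[8])=(5,3)$. After round $8$, the sources of the seven side edges are $(1,1)$, $(2,2)$, $(4,3)$, $(5,2)$, and $(5,3)$.
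\end{example}

\paragraph{Extracting the Tree.} Three steps turn this description into $\OPST(w)$.
\begin{enumerate}
\item \emph{Nodes.} List the root, the $n$ leaves, the source of each side edge, and the suffix link of that source, given by Lemma~\ref{lem:names}(a). These $\cO(n)$ names are exactly the explicit nodes. Radix sort them by $(e-d,d)$. Create one node per distinct name, with depth $d$ and witness $e-d$, and let each list entry point to its node. This also gives the suffix-link pointers.
\item \emph{Edges.} The explicit nodes of each path now appear consecutively, from top to bottom. Join each to the next one on its path. For each side edge $(e,d)\to(e',d+1)$, make $(e,d)$ the parent of the first explicit node of path $e'-d-1$.
\item \emph{Labels.} Each label other than $\dol$ is the $\Lcode$ of a known fragment. Radix sort these $\cO(n)$ fragments by right end and apply Lemma~\ref{lem:sweep} afresh. Then radix sort the edges by source and label.
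\end{enumerate}
Every sort handles $\cO(n)$ tuples of at most three integers from a range of size $\cO(n)$, and so takes linear time and space. Together with Lemma~\ref{lem:alg}, this completes the proof of the construction theorem.

\begin{theorem}[{\cite[Theorem~1]{source}}]\label{thm:main}
A deterministic algorithm builds $\OPST(w)$ in $\cO(n\log\sigma)$ time and $\cO(n)$ space, for every length-$n$ string $w$ over a totally ordered alphabet of size $\sigma$.
\end{theorem}

\section{Frequent OP Pattern Mining Algorithms}

In this section we are given only $\OPST(w)$ and an integer $\tau>1$. The frequency $\Freq(v)$ of a nonempty OP pattern $v$ is its number of occurrences in $w$. These occurrences start at the labels of the leaves below $v$, so one traversal computes $\Freq$ for all explicit nodes. A pattern is \emph{$\tau$-frequent} if its frequency is at least $\tau$.

A \emph{left} or \emph{right extension} of $v$ is the pattern obtained by lengthening one occurrence of $v$ by a letter on that side. An extension beyond the border of $w$ has frequency $0$. Following~\cite{source}, $v$ is \emph{$\tau$-maximal} if none of its extensions is $\tau$-frequent. It is \emph{left-closed} if some left extension has frequency below $\Freq(v)$, \emph{right-closed} if some right extension does, and \emph{closed} if both hold.

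If a $\tau$-frequent node $v$ does not branch, its only child has the same frequency, and is not a leaf since $\tau>1$. Then $v$ is neither $\tau$-maximal nor right-closed. A branching node, on the other hand, is always right-closed. So only branching nodes need to be examined. We report a pattern by its witness and depth.

\subsection{Mining Maximal Frequent OP Patterns}

Let $f[i]$ be the length of the longest $\tau$-frequent pattern starting at position $i$, or $0$ if there is none, and let $f[-1]=0$. That pattern is a branching node by the preceding paragraph. So $f[i]$ is the depth of the lowest $\tau$-frequent explicit ancestor of leaf $i$, if one exists, and a top-down traversal computes $f$.

An occurrence of length $d$ starting at $i$ has a $\tau$-frequent right extension exactly when $f[i]>d$. It has a $\tau$-frequent left extension exactly when $f[i-1]>d$. Hence a $\tau$-frequent branching node $v$ is $\tau$-maximal if and only if
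\[
\max\{f[i-1],f[i]\}\le\Depth(v)\quad\text{for every leaf $i$ below $v$}.
\]
A bottom-up traversal that computes subtree maxima tests this for all $v$. This proves the following.

\begin{theorem}[{\cite[Theorem~2]{source}}]\label{thm:max}
Given $\OPST(w)$ and an integer $\tau>1$, the $\tau$-maximal $\tau$-frequent OP patterns of $w$ can be listed in $\cO(n)$ time and space.
\end{theorem}

\subsection{Mining Closed Frequent OP Patterns}

The familiar frequency test for maximal repeats in ordinary suffix trees remains valid for OP patterns.

\begin{lemma}\label{lem:closed}
A branching node $v$ fails to be left-closed if and only if some branching node $u$ has $\Slink(u)=v$ and $\Freq(u)=\Freq(v)$.
\end{lemma}
\begin{proof}
If $\Slink(u)=v$, deleting the first letter maps the occurrences of $u$ injectively to those of $v$. So $\Freq(u)\le\Freq(v)$, with equality exactly when every occurrence of $v$ extends on the left to $u$. Thus $v$ fails to be left-closed if and only if equality holds for some such node $u$ of $T$.

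It remains to see that this $u$ branches. Choose occurrences $x,y$ of $v$, followed in $w[0\dd n]$ by symbols $a,b$ with $xa\not\approx yb$. They extend on the left to occurrences $cx,c'y$ of $u$. By heredity, $cxa\not\approx c'yb$, so $u$ has two children.
\end{proof}

We therefore mark $\Slink(u)$ for each branching node $u$ with $\Freq(\Slink(u))=\Freq(u)$, and report the unmarked $\tau$-frequent branching nodes. This proves the last result.

\begin{theorem}[{\cite[Theorem~3]{source}}]\label{thm:closed}
Given $\OPST(w)$ and an integer $\tau>1$, the closed $\tau$-frequent OP patterns of $w$ can be listed in $\cO(n)$ time and space.
\end{theorem}

\begin{example}[cont'd from Example~\ref{ex:run}]
For $\tau=2$ we get $f[0\dd7]=(2,3,3,2,3,3,2,1)$, and the maximal frequent patterns are $(4,3)$ and $(5,3)$. The only marked branching node is $(5,2)=\Slink((5,3))$, so the other four branching nodes are the closed frequent patterns.
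\end{example}

\section{Related Work}

OP matching was introduced by Kim et al.~\cite{kim} and Kubica et al.~\cite{kubica}. Crochemore et al.~\cite{opindex} defined the OPST and built it in $\cO(n\sqrt{\log n})$ time. Gawrychowski, Ghazawi, and Landau~\cite{squares} gave a deterministic $\cO(n\sigma)$-time construction by replacing the hashing in the Cole--Hariharan algorithm~\cite{ch}. The $\cO(n\log\sigma)$ bound of Li et al.~\cite{source} is obtained in the same way. Li et al.\ also give a practical algorithm without back-propagation, for which they prove the weaker bound $\cO(n\sigma\log\sigma)$. Lee, Na, and Park~\cite{lnp} adapted the Cole--Hariharan method to Ukkonen's online order, for parameterized strings.

The closest precedents for our method concern exact matching. The suffix vector of Monostori, Zaslavsky, and Schmidt~\cite{vector} stores the nodes of a suffix tree at the ends of their first occurrences. So does the SPINE index of Neelapala, Mittal, and Haritsa~\cite{spine} for the nodes of the suffix trie. Its labeled links correspond to our arrays $P$ and $L$, its backbone to our main edges, and its ribs to groups of side edges. Lemma~\ref{lem:names} carries this representation over to OP matching, using only heredity. The tree of maxima in Lemma~\ref{lem:sweep} and the array doubling in Lemma~\ref{lem:dict} are textbook devices.

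\end{document}
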